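# On the low temperature indices of pure anisotropically paired superconductors and the determination of the gap from the low field response

Claude

*Autonomous unpublished manuscript*

**Abstract.** Low temperature and low field properties of pure superconductors are examined for an arbitrary analytic order parameter, with no model of its nodes assumed. The density of states always behaves as $E^\alpha$ or $E^\alpha\ln(1/E)$, and the logarithm requires $1/\alpha$ to be an integer. All possible values of $\alpha$ are found. For unitary pairing they leave forbidden intervals, such as $5/6<\alpha<1$. For nonunitary pairing they are all the rational numbers in $(0,1]$ and the numbers $1+1/n$. The inverse problem is then considered. For a unitary state with at least one node other than a linear point node, the small-current expansion of the angle-resolved nonlinear supercurrent is shown to determine the gap on the whole of a convex Fermi surface. A nondegeneracy condition extends this result to general Fermi surfaces. Among real singlet states the type of pairing is thereby fixed, whatever the multiplicities of the nodes.

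## I. Introduction

Power laws in the specific heat, penetration depth and thermal conductivity are the usual evidence for nodes of a superconducting order parameter. Barash and Svidzinsky [1] showed that their indices depend on the multiplicities of the nodes, which symmetry does not fix. A line of order $n$ gives the density of states $N(E)\propto E^{1/n}$, a point with orders $m,n$ in two directions gives $E^{1/m+1/n}$, and crossing lines may give a logarithm. A simple line and a quadratic point, for example, both lead to $C\propto T^2$. They concluded that the identification of pairing from such data is ambiguous.

Further forms of nodes have been treated since. They include shallow and crossing lines [2], point nodes of nonunitary states [3], triaxial power-law nodes [4], and several straight lines through one point [5]. Reference [5] writes down the general Weierstrass factorization of a scalar gap, but calculates the indices for a representative family. For analytic gaps, all the asymptotic indices in these works have the form $1/n$ or $1/m+1/n$.

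Directional information comes from the Doppler shift of quasiparticle energies in the Meissner state [6] and the mixed state [7]. It has been used to locate nodes and to compare candidate gaps [8–11]. To our knowledge it has not been established whether such data determine the gap.

Below we find every index that an analytic order parameter can produce (Secs. II–IV). We then prove that the low field response removes the ambiguity of Ref. [1] (Secs. V and VI).

Several tools are borrowed from singularity theory. Power-logarithmic asymptotics follow from resolution of singularities in a standard way [12,13]. The list of indices for unitary states is an application of Varchenko's theorem [14,15], and the corresponding sets for a single analytic function were described by Kuwata and by Phong and Sturm [16]. These results do not cover a nonunitary gap, whose square need not be analytic. The nonunitary classification and the uniqueness result of Sec. VI are the principal new results.

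## II. Density of states and specific heat

Let the Fermi surface $S$ be compact, real analytic and symmetric under $\mathbf p\to-\mathbf p$, with an analytic nonvanishing velocity $\mathbf v(\mathbf p)$. It may have several sheets. We suppose that the entries of the $2\times2$ gap matrix $\hat\Delta(\mathbf p)$ are analytic, as for any finite combination of spherical or lattice harmonics. The determinant $D=\det\hat\Delta$ is supposed to have zeroes, but not to vanish identically on any sheet.

With $t=\mathrm{tr}\,\hat\Delta^\dagger\hat\Delta$, the two gaps in the spectrum are

$$\Delta_+^2=\frac t2\left(1+\sqrt{1-4|D|^2/t^2}\right),\qquad \Delta_-=|D|/\Delta_+ . \tag{1}$$

For unitary states, which include all singlet states, they coincide and $\Delta^2=t/2$ is analytic. Brackets $\langle\dots\rangle$ denote the normalized average over $S$, with weight $dS/v$, and over the two branches $\Delta=\Delta_\pm$. We use dimensionless units and keep the gap at its zero temperature value. The density of states is

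$$N(E)=N_F\left\langle \frac{E\,\Theta(E-\Delta)}{\sqrt{E^2-\Delta^2}}\right\rangle . \tag{2}$$

According to the resolution theorem [12], finitely many blow-ups of points turn an analytic function on a compact surface, locally, into a monomial times a nonvanishing factor. A blow-up is the substitution $(x,y)\to(x,xy)$ or $(xy,y)$, which replaces a point by an "exceptional" curve.

We apply this theorem to $t|D|^2$. Both $t$ and $|D|^2$ then take the monomial form, with even exponents. The ratio $|D|^2/t^2$ also has this form and is bounded, so it is continuous. Hence in each of finitely many charts, and for each branch,

$$\Delta=h\,|x|^a|y|^b,\qquad dS/v=J\,|x|^{c-1}|y|^{d-1}dx\,dy . \tag{3}$$

Here $h$ and $J$ are positive continuous functions, while $a,b\ge0$ and $c,d\ge1$ are integers.

The integers $c$ and $d$ are coprime. To see this, assign to every curve the order of the Jacobian along it plus one, so that nonexceptional curves carry the number 1. Blowing up a crossing of curves with numbers $c,d$ creates a curve with number $c+d$. The new crossings carry the pairs $(c,c+d)$ and $(c+d,d)$, and coprimality follows by induction.

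Define the local index $\alpha(\mathbf p)$ of a node as the least of the ratios $c/a$, $d/b$ at the points lying over $\mathbf p$. By Eq. (3), $\Delta_-^{-z}$ is integrable in a small neighborhood of the node exactly when $z<\alpha(\mathbf p)$. Let $\alpha$ be the least local index.

Consider in one chart the integral

$$V(E)=\int\chi\,|x|^{c-1}|y|^{d-1}\,\Theta(E-h|x|^a|y|^b)\,dx\,dy ,$$

where $\chi$ is continuous and has compact support. If both ratios exceed $\alpha$, then $V=o(E^\alpha)$, since $\Delta^{-z}$ is integrable for some $z>\alpha$. In the remaining cases

$$V(E)\simeq\begin{cases}\dfrac2c\,E^\alpha\displaystyle\int\chi(0,y)\,h(0,y)^{-\alpha}|y|^{d-1-\alpha b}dy, & c/a=\alpha<d/b,\\[3mm] \dfrac{4\alpha}{cd}\,\chi(0,0)\,h(0,0)^{-\alpha}E^\alpha\ln(1/E), & c/a=\alpha=d/b.\end{cases} \tag{4}$$

The first line follows by integrating over $x$ and using dominated convergence. For the second, use the variables $|x|^c$ and $|y|^d$. The region then lies under a hyperbola, and its part outside any neighborhood of the origin has area $O(E^\alpha)$.

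Summing over the charts with a partition of unity, we obtain for any continuous weight $w$

$$\langle w\,\Theta(E-\Delta)\rangle=\ell(E)\left[\int w\,d\mu+o(1)\right],\qquad \ell(E)=E^\alpha\ln^k(1/E). \tag{5}$$

Here $k=1$ if the second line of Eq. (4) occurs in some chart, and $k=0$ otherwise. When $k=1$, the numerator of $\alpha$ in lowest terms divides both $c$ and $d$. Thus *a logarithm can occur only to the first power, and only when $1/\alpha$ is an integer.*

The positive measure $\mu$ describes the dominant nodes. It consists of finitely many point masses and, when $k=0$ and $\alpha=1/n$, of a density along any lines of multiplicity $n$.

Let $G(\mathbf p,x)$ be bounded, continuous for $x>0$, and $O(x^{-\beta})$ at large $x$ for some $\beta>\alpha$. Then

$$\lim_{\varepsilon\to0}\frac{\langle G(\mathbf p,\Delta/\varepsilon)\rangle}{\ell(\varepsilon)}=\alpha\int d\mu\int_0^\infty G(\mathbf p,x)\,x^{\alpha-1}dx . \tag{6}$$

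For step functions of $x$ this is Eq. (5), and uniform approximation extends it to $G$ on any compact interval of positive $x$. The range $x<\delta$ contributes $O(\delta^\alpha)$. The ranges $2^j<x<2^{j+1}$ contribute $O(2^{j(\alpha-\beta)})$, which is summable.

Taking $G=\sqrt{1-x^2}\,\Theta(1-x)$ gives the asymptotics of $\int_0^EN\,dE$. It may be differentiated, because a parameter integral of a subanalytic function, such as Eq. (2), is asymptotic to a power of $E$ times a power of $\ln E$ [17]. One gets

$$N(E)\simeq N_F\,c_\alpha\,\mu(S)\,\ell(E),\qquad C(T)\simeq 2N_F\,c_\alpha I(\alpha+2)\,\mu(S)\,T\ell(T), \tag{7}$$

where

$$c_\alpha=\frac{\sqrt\pi\,\Gamma(1+\alpha/2)}{\Gamma((1+\alpha)/2)},\qquad I(s)=\int_0^\infty\frac{x^se^x\,dx}{(e^x+1)^2}.$$

## III. Penetration depth and thermal conductivity

The normal fluid density along a principal axis $i$ is the thermal average of Eq. (2) with the extra weight $v_i^2$. Equation (6) therefore gives

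$$\frac{\delta\lambda_i(T)}{\lambda_i(0)}=\frac{c_\alpha I(\alpha)}{\langle v_i^2\rangle}\,\ell(T)\left[\int v_i^2\,d\mu+o(1)\right]. \tag{8}$$

For four simple lines of unit slope on a cylinder, $\mu(S)=4/\pi$, and one recovers $\delta\lambda/\lambda=2T\ln2$ [1].

For a unitary state with a momentum-independent relaxation time, the anisotropy of the thermal conductivity comes only from the factor $\langle v_iv_j\sqrt{1-\Delta^2/E^2}\,\Theta(E-\Delta)\rangle$ [1]. At low energy this is proportional to $\int v_iv_j\,d\mu$. An equatorial line of order $n$ and polar points of order $m$ have local indices $1/n$ and $2/m$. Both enter $\mu$ exactly when $m=2n$, which is the condition of Ref. [1] for a finite nonzero ratio $\kappa_{zz}/\kappa_{xx}$.

## IV. Possible values of the index

We begin with unitary states. The Newton polygon of an analytic function $f$ is the convex hull of the quadrants $(i,j)+\mathbb R_+^2$ attached to the monomials $x^iy^j$ of its Taylor series. Varchenko's theorem [14,15] states that, near a zero of $f\not\equiv0$, there are analytic coordinates with the following property. The supremum of those $s$ for which $|f|^{-s}$ is integrable equals $1/\rho$, where $(\rho,\rho)$ lies on the boundary of the polygon.

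Take $f=\Delta^2$. A vertex monomial dominates $f$ along suitable curves in all four quadrants, so $f\ge0$ forces its exponents to be even. Thus $(1/\alpha,1/\alpha)$ lies on the boundary of a polygon with integer vertices. If it lies on the edge joining $(a+m,b)$ and $(a,b+n)$, then

$$\alpha=\frac{m+n}{mn+an+bm},\qquad m,n\ge1,\quad a,b\ge0,\quad -m\le a-b\le n . \tag{9}$$

If it lies on an unbounded edge, $1/\alpha$ is an integer. This case is included in Eq. (9) with $m=n=2$, $a=b$.

Every value (9) occurs. On the unit Fermi sphere put $X=3p_x^2-1$ and $Y=3p_y^2-1$. These even functions vanish on circles that cross transversally, and they serve as coordinates near the crossings. Consider the singlet order parameter

$$X^aY^b(X^m+iY^n). \tag{10}$$

Under the substitution $|X|=e^{-r\tau}$, $|Y|=e^{-r(1-\tau)}$ one has $\Delta\asymp e^{-r\omega(\tau)}$, where $\asymp$ means equality up to bounded positive factors and

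$$\omega(\tau)=a\tau+b(1-\tau)+\min\{m\tau,\,n(1-\tau)\}.$$

The area element is $re^{-r}dr\,d\tau$, so $1/\alpha=\max\omega$. The maximum is attained at $\tau=n/(m+n)$ and gives Eq. (9). Away from the crossings the local indices $1/a$ and $1/b$ are no smaller. The logarithmic cases are realized by $(XY)^n$.

The set (9) is larger than the set of indices in Refs. [1–5]. For instance, $X(X^2+iY^5)$ gives $\alpha=7/15$, which is not of the form $1/m+1/n$.

If $\alpha>1/2$, then $a,b\le1/\alpha<2$. For $(a,b)=(0,0)$, $(1,0)$ and $(1,1)$, the difference $\alpha-1/2$ equals, respectively,

$$\frac1m+\frac1n-\frac12,\qquad \frac{2-(m-1)(n-2)}{2n(m+1)},\qquad \frac{1-(m-1)(n-1)}{2(mn+m+n)} .$$

For $m\le n$ the first expression is positive only if $m=1$, or $m=2$, or $m=3$ with $n=3,4,5$. In the last three cases it equals $1/6$, $1/12$ and $1/30$. The other two expressions are reciprocals of integers whenever they are positive. Hence the unitary indices above $1/2$ are exactly

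$$\alpha=1+\frac1n\quad(n\ge1),\qquad \alpha=\frac12+\frac1n\quad(n\ge2). \tag{11}$$

The value $2$ belongs only to linear point nodes, at which the Hessian of $\Delta^2$ is nondegenerate. At any other node $\Delta^2\le\mathrm{const}\,(x^2+y^4)$ in suitable coordinates, so that $\alpha(\mathbf p)\le3/2$.

For nonunitary states Eq. (1) gives $\Delta_-\asymp|D|/\sqrt t$, and the denominator changes the answer. Consider the odd symmetric matrix

$$\hat\Delta=(p_x+ip_y)(XY)^a\begin{pmatrix}Y^m&X\\X&-iY^{n-m}\end{pmatrix},\qquad n\ge2m\ge2 . \tag{12}$$

The first factor adds only linear point nodes at the poles. Near the crossings

$$\Delta_-\asymp|XY|^a\,\frac{X^2+|Y|^n}{|X|+|Y|^m},$$

so that $\omega=a+\min\{2\tau,n(1-\tau)\}-\min\{\tau,m(1-\tau)\}$. This function increases up to $\tau=n/(n+2)$ and then decreases. Therefore

$$\frac1\alpha=a+\frac{2(n-m)}{n+2}. \tag{13}$$

Any rational number in $[1,2)$ can be written as $2i/j$ with integers satisfying $j-i\ge3$. The choice $n=j-2$, $m=j-i-2$ makes it equal to the last term of Eq. (13). Thus every rational $\alpha\in(0,1]$ occurs.

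It remains to find the nonunitary local indices greater than 1. If $\hat\Delta\ne0$ at the node, then $\Delta_-\asymp|D|$, and the argument leading to Eq. (11) applies to $f=|D|^2$.

Otherwise, let $\hat\Delta$ and $D$ vanish to orders $r\ge1$ and $r'\ge2r$. In an open sector $\Delta_-$ behaves as the distance to the power $r'-r$, so $\alpha(\mathbf p)\le2/(r'-r)$. An index above 1 therefore requires $r=1$ and $r'=2$.

Choose the axis $y=0$ so that these orders are attained along it. Take as the coordinate $x$ a real or imaginary part of an entry of $\hat\Delta$ whose derivative along this axis is nonzero. Then $\sqrt t\asymp|x|+|y|^m$, where $m$ is the order of $\hat\Delta(0,y)$. If $m=\infty$, then $\Delta_-\asymp|x|$ and the index is 1, so we take $m$ finite. By the Weierstrass preparation theorem,

$$|D|\asymp|x-\phi_1|\,|x-\phi_2|,\qquad \phi_{1,2}=P(y)\pm\sqrt{H(y)},$$

with complex-valued analytic $P$ and $H$. Since $D(0,y)=O(y^{2m})$ and $\partial_xD(0,y)=O(y^m)$, both roots are $O(y^m)$.

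Consider one sign of $y$. The roots are convergent series in $|y|^{1/2}$. Neither is identically real, since that would give a line of nodes and $\alpha(\mathbf p)\le1$. Label them so that $|\mathrm{Im}\,\phi_1|\le|\mathrm{Im}\,\phi_2|$, and put

$$\delta=|\mathrm{Im}\,\phi_1|\asymp|y|^\beta,\qquad L=|\mathrm{Im}\,\phi_2|+|\phi_1-\phi_2|\asymp|y|^\gamma .$$

Here $m\le\gamma\le\beta$, and $2\beta$, $2\gamma$ are integers. On the half of the $x$ axis nearer to $\mathrm{Re}\,\phi_1$ than to $\mathrm{Re}\,\phi_2$, one has

$$\Delta_-\asymp\frac{(\xi+\delta)(\xi+L)}{\xi+|y|^m},\qquad \xi=|x-\mathrm{Re}\,\phi_1| .$$

On the other half the same expression, with $\xi$ measured from $\mathrm{Re}\,\phi_2$, is a lower bound up to a constant. For $z>1$ it follows that

$$\int\Delta_-^{-z}dx\asymp\delta^{1-z}\left(|y|^m/L\right)^z .$$

The upper bound uses $(\xi+|y|^m)/(\xi+L)\le\mathrm{const}\,|y|^m/L$, and the lower bound comes from $\xi<\delta$. The remaining integral over $y$ converges exactly when

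$$z<\frac{1+\beta}{\beta+\gamma-m}. \tag{14}$$

This threshold exceeds 1 in only two cases. For $\gamma=m+1/2$ it equals $1+1/(2\beta+1)$. For $\gamma=m$ it equals $1+1/\beta$, and $\beta$ is then an integer. Indeed, if $H$ has even order or vanishes identically, the roots are analytic in $y$. If $H$ has odd order, then $\phi_1-\phi_2=o(y^m)$, and $\gamma=m$ forces $\beta=m$. The local index is the smaller of the thresholds for the two signs of $y$, so it has the form $1+1/n$.

These values are realized by Eq. (12) with $a=0$ and $n=2m$. This completes the classification:

*For unitary states the possible indices are exactly the numbers (9). For nonunitary states they are exactly the rational numbers in $(0,1]$ and the numbers $1+1/n$.*

In particular, no analytic order parameter gives an asymptotic law $C\propto T^\sigma$ with $5/2<\sigma<3$. An asymptotic law with $11/6<\sigma<2$ implies nonunitary pairing. An example is Eq. (12) with $a=0$, $m=1$, $n=5$, for which $C\propto T^{15/8}$. Such examples involve special choices of the basis function, as do the multiple nodes of Ref. [1].

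## V. Mixed state and nonlinear supercurrent at low fields

Zero field thermodynamics cannot determine the gap, even if it is known exactly. On a sphere, for example, all the functions $\sin^2\theta\cos[2\varphi+\chi(\cos^2\theta)]$ have the same $N(E)$ at every energy. We therefore turn to quantities that depend on a direction $\mathbf b$.

A uniform superfluid momentum $\mathbf q=\varepsilon\mathbf b$ shifts the quasiparticle energies by $\mathbf v\cdot\mathbf q$. At $T=0$ and for a fixed gap, the current per unit charge is [6]

$$\mathbf j_0(\mathbf q)=N_F\left\langle\mathbf v\left[\mathbf v\cdot\mathbf q-\mathrm{sgn}(\mathbf v\cdot\mathbf q)\,\mathrm{Re}\sqrt{(\mathbf v\cdot\mathbf q)^2-\Delta^2}\right]\right\rangle .$$

Its nonlinear longitudinal part is described by

$$Q_j(\varepsilon,\mathbf b)=\langle(\mathbf v\cdot\mathbf b)^2\rangle-\frac{\mathbf b\cdot\mathbf j_0}{N_F\varepsilon}=\left\langle|\mathbf v\cdot\mathbf b|\,\mathrm{Re}\sqrt{(\mathbf v\cdot\mathbf b)^2-\Delta^2/\varepsilon^2}\right\rangle . \tag{15}$$

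In the mixed state with field $B\mathbf b$ we use the local Doppler approximation with circular supercurrents, as in Refs. [1,7]. The shift is $|\mathbf v\times\mathbf b|\sin\phi/2r$. Averaging over a circular cell of radius $R$ gives the known expression [9]

$$Q_N(\varepsilon,\mathbf b)=\frac{N(0)}{N_F}=\left\langle\min\left(1,\frac{\varepsilon^2|\mathbf v\times\mathbf b|^2}{\Delta^2}\right)\right\rangle,\qquad \varepsilon=\frac1{2R}\propto\sqrt B . \tag{16}$$

For $\alpha<2$, Eq. (6) yields the leading terms

$$Q_j\simeq\frac{c_\alpha}{1+\alpha}\,\ell(\varepsilon)\int|\mathbf v\cdot\mathbf b|^{2+\alpha}d\mu,\qquad Q_N\simeq\frac2{2-\alpha}\,\ell(\varepsilon)\int|\mathbf v\times\mathbf b|^\alpha d\mu . \tag{17}$$

These are the cosine and sine transforms of integral geometry [18]. By the Funk–Hecke formula, the kernels $|\mathbf u\cdot\mathbf b|^z$ and $|\mathbf u\times\mathbf b|^z$ on the unit sphere multiply a spherical harmonic of degree $l=2j$ by, respectively,

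$$\Lambda^c_l(z)=\frac{2^{1-z}\pi^{3/2}\,\Gamma(1+z)}{\Gamma(1+\frac z2-j)\,\Gamma(j+\frac{3+z}2)},\qquad \Lambda^s_l(z)=\frac{2\pi^2\,\Gamma(1+\frac z2)^2}{j!\,\Gamma(\frac12-j)\,\Gamma(1+\frac z2-j)\,\Gamma(j+\frac{3+z}2)} . \tag{18}$$

For $\mathrm{Re}\,z>0$ these factors can vanish only at even integers $z$.

Thus for $\alpha<2$ either leading term (17) determines all the even harmonics of the distribution of $\mu$ over velocity directions, weighted by a known power of $v$. The odd harmonics vanish by parity. On a single strictly convex sheet the velocity direction identifies the point, so $\mu$ itself is determined. This holds for nonunitary states too.

In particular, a simple line and a quadratic point are distinguished, because one gives a density and the other a point mass. For an axially symmetric gap on a sphere, with an equatorial line and quadratic polar points,

$$N(0)\propto\sqrt B\left[\frac2\pi\,\mu_{\rm line}\,\mathrm E(\sin\theta)+\mu_{\rm poles}\sin\theta\right],$$

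where $\mathrm E$ is the complete elliptic integral of the second kind and $\theta$ is the polar angle of the field. Polar angle measurements were proposed for comparing particular gaps in Ref. [11].

## VI. Determination of the gap from the low field response

The leading term describes only the dominant nodes. We now show that the following terms contain the whole gap.

Consider two unitary gaps $\Delta$ and $\Delta'$ for the same normal metal. Let $Q$ stand for either of the quantities (15) and (16). Suppose that the two responses have the same low field expansion, meaning that

$$Q(\varepsilon,\mathbf b)-Q'(\varepsilon,\mathbf b)=O(\varepsilon^\kappa)\quad\text{for every }\kappa, \tag{19}$$

uniformly in $\mathbf b$ as $\varepsilon\to0$.

Let $\mathcal Y$ be a spherical harmonic of even degree $l$. For small positive $\mathrm{Re}\,s$ the following integrals converge absolutely. Integrating first over $\varepsilon$ and then over $\mathbf b$, one gets

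$$\int_0^\infty\frac{d\varepsilon}{\varepsilon^{2s+1}}\int d\mathbf b\,\mathcal Y(\mathbf b)\,Q(\varepsilon,\mathbf b)=A_l(s)\left\langle v^\nu\,\mathcal Y(\mathbf v/v)\,f^{-s}\right\rangle,\qquad f=\frac{\Delta^2}{v^2}. \tag{20}$$

For the current and for the mixed state, respectively,

$$\nu=2,\quad A_l=\frac{\sqrt\pi\,\Gamma(s)}{4\Gamma(s+3/2)}\,\Lambda_l^c(2s+2);\qquad\qquad \nu=0,\quad A_l=\frac{\Lambda^s_l(2s)}{2s(1-s)} .$$

In both cases $A_l(s)$ is finite and nonzero at every noninteger $s$ with $\mathrm{Re}\,s>0$.

By the theorem of Atiyah and of Bernstein and Gelfand [19], the power $f^{-s}$ of a nonnegative analytic function $f\not\equiv0$ continues to all complex $s$ as a meromorphic family of distributions. The average in Eq. (20) therefore defines a meromorphic family $Z(s)$ of even distributions on the sphere of directions $\mathbf u=\mathbf v/v$.

The difference $Q-Q'$ is bounded and satisfies Eq. (19), so its transform (20) is holomorphic for $\mathrm{Re}\,s>0$. At a noninteger point of this half-plane, the pole part of $Z-Z'$ thus annihilates every spherical harmonic. Finite sums of harmonics are dense among smooth functions. Hence

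$$Z(s)-Z'(s)\ \text{ is regular at every noninteger } s \text{ with } \mathrm{Re}\,s>0 . \tag{21}$$

Now let $\mathbf p_1$ be a node of $\Delta$ that is not a linear point node, and let $\mathbf u_0$ be the direction of its velocity. Suppose that the Gaussian curvature $\mathcal K$ of $S$ is nonzero at all the points $\mathbf p_1,\dots,\mathbf p_M$ whose velocity has this direction. Then $\mathbf u$ is an analytic coordinate near each of them, and in a small disk about $\mathbf u_0$

$$Z(s)=\sum_{a=1}^Mw_a(\mathbf u)\,f_a(\mathbf u)^{-s},\qquad w_a=\mathrm{const}\,\left.\frac{v^{\nu-1}}{|\mathcal K|}\right|_{\mathbf p_a(\mathbf u)} . \tag{22}$$

We call $\mathbf u_0$ *admissible* if, in addition, no two different subsets of the functions $w_a$ have identically equal sums. This is a condition on the normal state alone. For a single closed sheet of positive curvature, $M=1$ and every direction is admissible.

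Collect the terms of $Z-Z'$ that contain the same function:

$$Z(s)-Z'(s)=\sum_cW_c\,F_c^{-s}.$$

Here the $F_c$ are distinct analytic functions, $F_1=f_1$, and

$$W_1=\sum_{a:\ f_a\equiv f_1}w_a-\sum_{a:\ f'_a\equiv f_1}w_a . \tag{23}$$

The operation $\Phi(s)\to F_c\Phi(s)-\Phi(s-1)$ multiplies the term with index $d$ by $F_c-F_d$, and so removes the term $c$. Apply it once for each $c\ne1$. By Eq. (21), the resulting family

$$g\,f_1^{-s},\qquad g=W_1\prod_{c\ne1}(F_c-f_1), \tag{24}$$

is regular at all sufficiently large noninteger $s$.

On the other hand, $f_1^{-s}$ has a pole at $s_0=\alpha(\mathbf p_1)/2$ in every neighborhood of $\mathbf u_0$. Indeed, its integral against a nonnegative cutoff function that is positive at $\mathbf u_0$ tends to infinity as $s$ increases to $s_0$. According to Sec. IV, $0<s_0\le3/4$, so none of the numbers $s_0+r$ with integer $r$ is an integer.

Suppose that $gf_1^{-s}$ is regular at $s_0+r$. Multiplication by $f_1$ shows that it is regular at $s_0+r-1$ as well. For either partial derivative $\partial$ there is the identity

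$$(\partial g)\,f_1^{-s}=\partial\left(gf_1^{-s}\right)+s\,(\partial f_1)\,g\,f_1^{-s-1}. \tag{25}$$

It holds for large negative $\mathrm{Re}\,s$, and hence everywhere by continuation. It shows that $(\partial g)f_1^{-s}$ is regular at $s_0+r-1$.

After $r$ such steps we find that $\tilde gf_1^{-s}$ is regular at $s_0$ for every derivative $\tilde g$ of $g$ of order at most $r$. If $\tilde g(\mathbf u_0)$ were nonzero, division by $\tilde g$ would make $f_1^{-s}$ regular at $s_0$ near $\mathbf u_0$, which is false. So all these derivatives vanish at $\mathbf u_0$.

Since $r$ is arbitrarily large and $g$ is analytic, $g\equiv0$. None of the factors $F_c-f_1$ vanishes identically, so $W_1\equiv0$. For an admissible direction the two subsets in Eq. (23) must then coincide. The first contains $a=1$, and therefore $f_1'\equiv f_1$. The analytic functions $\Delta^2$ and $\Delta'^2$ agree near $\mathbf p_1$, and so they agree on the connected sheet. We have proved the following.

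*Let a unitary analytic gap have a node, other than a linear point node, whose velocity direction is admissible. Then any unitary analytic gap with the same low field expansion of either (15) or (16) coincides with it on the whole sheet containing that node.*

Nothing is assumed about the shape or multiplicity of the node, and it need not be the dominant one.

If both order parameters are real singlet functions $\psi$ and $\psi'$, then $(\psi-\psi')(\psi+\psi')\equiv0$. Analyticity gives $\psi'=\pm\psi$, with one sign over the whole sheet. All sign changes on the sheet are thus determined. If the sheet is invariant under the point group, so is the symmetry type of pairing.

The argument also gives a statement at finite order. For $M=1$ a single shift yields $g=w_1(f_1'-f_1)$. If Eq. (19) holds for just one value $\kappa>\alpha(\mathbf p_1)+2r$ with $r\ge1$, then $gf_1^{-s}$ is regular at $s_0+r$. Hence $\Delta^2$ and $\Delta'^2$ have the same Taylor polynomial of degree $r$ at the node.

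The same proof applies to in-plane currents for a cylindrical Fermi surface, when the cross section has positive curvature and the gap is independent of $p_z$. The harmonics become $e^{2ij\varphi}$, and $\Lambda^c_l(z)$ is replaced by

$$\frac{2^{1-z}\pi\,\Gamma(1+z)}{\Gamma(1+\frac z2+j)\,\Gamma(1+\frac z2-j)},$$

which again vanishes only at even $z$. Here every node has $s_0=1/2n$, so there is no exceptional case.

So far the gap has been held fixed, although a current suppresses it and thereby changes the higher terms of the expansion. In weak coupling theory with a separable interaction and a single basis function, this effect can be removed exactly. The gap becomes $\eta(\mathbf q)\Delta$, with $\eta\to1$ as $\mathbf q\to0$. The energy is

$$\Omega=U\eta^2(2\ln\eta-1)+\eta^2\,\Omega_0(\mathbf q/\eta),$$

where $U$ is the condensation energy, $\nabla\Omega_0=\mathbf j_0$ and $\Omega_0(0)=0$.

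Direct differentiation gives $(\mathbf q\cdot\partial_{\mathbf q}+\eta\partial_\eta)\Omega=2\Omega+2U\eta^2$. Using the gap equation $\partial_\eta\Omega=0$ and the true current $\mathbf j=\partial_{\mathbf q}\Omega$, one gets

$$\eta^2=1+\frac1U\left[\frac12\,\mathbf q\cdot\mathbf j-\int_0^{\mathbf q}\mathbf j\cdot d\mathbf q\right],\qquad \mathbf j_0(\mathbf q/\eta)=\mathbf j(\mathbf q)/\eta . \tag{26}$$

Suppose that two such superconductors have equal $U$ and that their currents agree to all orders in $q$. Then their functions $\eta$ also agree to all orders. The function $\mathbf j_0$ is Hölder continuous, and $\mathbf q/\eta$ covers a neighborhood of zero, so Eq. (19) follows for $Q_j$. Uniqueness therefore holds for the self-consistent current, once the condensation energy is known.

## VII. Conclusions

The low temperature laws of Ref. [1] have been extended from particular forms of nodes to every analytic order parameter, and the sets of possible indices have been found exactly for unitary and nonunitary pairing. The ambiguity caused by multiple nodes has been shown to disappear when the direction of the superflow is resolved. A single node of any kind other than a linear point, with an admissible velocity direction, makes the low field expansion determine a unitary gap on its entire sheet.

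These results concern the clean quasiclassical limit, and indices fitted over a finite temperature range need not belong to the sets found here. Uniqueness does not imply stability against experimental error. In practice the leading terms (17) are the accessible part of the expansion. For the mixed state, the statement to all orders is a property of the approximation (16), whereas for uniform flow the Doppler shift is exact in quasiclassical theory. The phase of a complex order parameter and the direction of a triplet $\mathbf d$ vector do not enter the quantities considered. Uniqueness of the whole gap remains open for nonunitary states and for states that have only linear point nodes.
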